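\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Exact Mode Relaxation and Self-Imaging Resonances in Systems with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise with a finite correlation length mixes the modes of a waveguide. It has been argued that the power left in the launched mode then decays first exponentially and later as $1/z$. We solve the random matrix model behind this prediction. The mean power transfer between modes is found exactly for any number of modes, any spectrum, any coupling and any correlation length. For a wide band of equally spaced modes it reduces to integrals of elementary functions. This gives the entire crossover, with an error bound that is uniform in coupling and distance, and proves the $1/z$ law at every coupling. The predicted amplitude of that law is exact unless the correlation length is a multiple of the self-imaging length. There the survival probability has a resonance, whose height and line shape we obtain in closed form.
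\end{abstract}

\maketitle

{\it Introduction.--}
A wave that travels through a slowly fluctuating medium evolves coherently over one correlation length and stochastically over many. Multi-mode fibers are a standard example, since bends and index variations move power between the modes that carry separate signals \cite{HK13}. The same problem arises for a multi-level quantum system in a noisy environment, with time in place of distance. In both settings the basic observable is the probability $\mathcal P(z)$ of remaining in the initial mode.

Li, Cohen and Kottos \cite{LCK19} modeled such a fiber as a chain of independent random matrix segments. They predicted, and observed numerically, a crossover from exponential to $1/z$ decay. Their argument convolves the Lorentzian line shape known from static perturbations \cite{CIK00,Gruver97}. A sequel \cite{LCK21} obtained other L\'evy exponents for power-law band profiles, using a fitted generalized Lorentzian. Both works approximate the transfer kernel of one segment, and treat the different decay stages separately.

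Exact results for a fixed matrix plus a Gaussian unitary (GUE) matrix cover the eigenvalue correlations \cite{BH96}, including those for an equally spaced spectrum \cite{J04}. The averaged dynamics is known for a pure GUE Hamiltonian \cite{OHNF24} and for a single doorway state \cite{KSA09}. The transfer kernel is harder, because it contains four eigenvector components. The general angular integrals of Ref.~\cite{EPF06} express such averages at fixed eigenvalues as sums over permutations. We take another route, and derive the kernel from the spectral form factor of Br\'ezin and Hikami \cite{BH96}. Differential relations between a form factor and the fidelity amplitude \cite{K08} are a precedent for this idea.

{\it Outline.--}
Let $z_c$ be the segment length, $v$ the variance of the coupling elements, and $z=kz_c$ the distance after $k$ segments. Our first result is \Eq{K}, the exact kernel for $N$ modes with an arbitrary spectrum. We then take equally spaced propagation constants $\beta_n=n\Delta$, and let the distances from the launched mode to both band edges tend to infinity. Two scales remain, the self-imaging (Talbot) length and the golden-rule rate:
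\begin{equation}
z_T=\frac{2\pi}{\Delta},\qquad \Gamma=v z_T .
\end{equation}
In this limit Eqs.~(\ref{A}), (\ref{w}) and (\ref{Phi}) give $\mathcal P$ for all values of $\Gamma$, $z_c$ and $k$. We prove two consequences.

First, if $\Delta z_c$ is below an absolute constant, then for all $\Gamma>0$ and all $k\ge1$
\begin{equation}\label{cross}
\mathcal P(z)=e^{-\Gamma z}+\frac{\Delta z_c}{\pi}\,\frac{1-(1+\Gamma z)e^{-\Gamma z}}{\Gamma z}
+O\!\left(\frac{(\Delta z_c)^2}{1+\Gamma z}\right),
\end{equation}
and the implied constant is absolute.

Second, fix any $\Gamma,\Delta>0$, and let $\delta$ be the distance from $z_c$ to the nearest multiple of $z_T$. Then, uniformly for $z_c$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{res}
\mathcal P(kz_c)=\frac{\Delta}{\pi\Gamma k}\left[1+\frac{a^2}{1-a^2}\,e^{-k\Gamma\delta}\right]+O(k^{-2}).
\end{equation}
Here $a=a(z_c)$ is the mean survival amplitude of one segment, given in \Eq{A}, and $|a|<1$. The prefactor is the power law of Ref.~\cite{LCK19}. The second term in the bracket is a resonance that a Lorentzian kernel cannot produce.

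{\it RMT modeling.--}
Each segment has the propagator $U(z_c)$, where
\begin{equation}
U(z)=e^{-izH},\qquad H=H_0+V,\qquad \E[V_{ij}V_{kl}]=v\,\delta_{il}\delta_{jk}.
\end{equation}
Here $H_0=\operatorname{diag}(\beta_1,\dots,\beta_N)$, and $V$ is an independent GUE matrix in each segment. In the notation of Ref.~\cite{LCK19}, $v=2\varepsilon^2$. We take the $\beta_j$ to be distinct; degeneracies follow by continuity. The one-step kernel is $K_{nm}=\E|U_{nm}(z_c)|^2$.

Conjugation by a diagonal unitary matrix preserves the distribution of $H$. Hence $\E[U\varrho U^\dagger]$ is diagonal whenever $\varrho$ is diagonal. The mean populations therefore form an exact Markov chain, and the mean survival probability of the launched mode $n_0$ is
\begin{equation}\label{markov}
\mathcal P(kz_c)=(K^k)_{n_0n_0}.
\end{equation}

{\it The one-step kernel.--}
Fix $n\ne m$ and write $\omega=\beta_n-\beta_m$. For a length $u>0$ put $\gamma=vu/2$, and define
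\begin{equation}\label{hat}
r(p)=\prod_{j}\frac{p-\beta_j-i\gamma}{p-\beta_j+i\gamma},\qquad
\rho_m(p)=\frac1{(p-\beta_m)^2+\gamma^2},\qquad
\hat h(x)=\oint\frac{dp}{2\pi}\,e^{-ixp}r(p)h(p).
\end{equation}
The contour encloses all poles, so $\hat h$ is a finite sum of residues. We need two such transforms and one linear functional:
\begin{equation}
J_m=\widehat{\rho_m},\qquad G=\widehat{\rho_m\rho_n},\qquad
\Q_u[f]=f(u)-v^2u^2\int_0^u(u-x)f(x)\,dx .
\end{equation}
Inside $\Q_u$, the functions $J$ and $G$ are always taken with $\gamma=vu/2$. We shall show that
\begin{equation}\label{K}
K_{nm}=2v\int_0^{z_c}du\left\{\frac{\Q_u\big[\im (J_mJ_n^*)\big]}{\omega u^2}
-v^2\,\frac{z_c-u}{u}\,\Q_u\big[\partial_x|G|^2\big]\right\}.
\end{equation}
The diagonal follows from $K_{mm}=1-\sum_{n\ne m}K_{nm}$. The derivation has four steps.

(a) {\it Reduction to diagonal amplitudes.}
Let $\partial_{ij}=\partial/\partial H_{ij}$. Gaussian integration by parts and Duhamel's formula read
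\[
\E[V_{ij}f]=v\,\E[\partial_{ji}f],\qquad
\partial_{ij}U_{kl}(z)=-i\int_0^zU_{ki}(s)U_{jl}(z-s)\,ds .
\]
From $[H,U]=0$ we have $\omega U_{nm}=\sum_j(U_{nj}V_{jm}-V_{nj}U_{jm})$. Multiply by $U_{nm}^*(z)=U_{mn}(-z)$ and integrate by parts. The two terms in which the derivative acts on $U(z)$ cancel, because each contains the same integral $\int_0^z U_{nm}(s)\Tr U(z-s)\,ds$. The other two are $iv\int_0^z\E[U_{mm}^*U_{nn}]\,ds$ and its complex conjugate. Thus
\begin{equation}\label{ward}
\omega K_{nm}=2v\int_0^{z_c}\Omega(z)\,dz,\qquad \Omega(z)=\im\E\big[U_{mm}(z)U_{nn}^*(z)\big].
\end{equation}

(b) {\it Reduction to the form factor.}
Let $F=\Tr U(z)$ and $S=\E|F|^2$. Write $\partial_m=\partial/\partial\beta_m$, and use a dot for $d/dz$. Since $\partial_{mj}F=-izU_{jm}$,
\[
\xi_m\equiv\E\sum_jH_{mj}\partial_{mj}|F|^2=2z\operatorname{Re}\E\big[\dot U_{mm}F^*\big].
\]
Now $\partial_mF=-izU_{mm}$, which also implies $\partial_nU_{mm}=\partial_mU_{nn}$. Consequently
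\begin{equation}\label{curl}
\partial_n\xi_m-\partial_m\xi_n=-2z^2\,\dot\Omega .
\end{equation}
On the other hand, integration by parts gives $\xi_m=\beta_m\partial_mS+v\sum_j\partial_{jm}\partial_{mj}S$, where the derivatives now act on the entries of $H_0$. The function $S$ depends only on the eigenvalues of $H_0$. Second-order perturbation theory for these eigenvalues therefore yields
\begin{equation}\label{L}
\xi_m=\mathcal L_mS,\qquad
\mathcal L_m=\beta_m\partial_m+v\partial_m^2+v\sum_{j\ne m}\frac{\partial_m-\partial_j}{\beta_m-\beta_j}.
\end{equation}

(c) {\it Action on the contour integral.}
Put $P(y)=\prod_j(y-\beta_j)$, $y_3=y_1+v\tau_1$, $y_4=y_2+v\tau_2$, and $\sigma=(1,1,-1,-1)$. The Br\'ezin--Hikami formula \cite{BH96} states that $\E[\Tr e^{\tau_1H}\Tr e^{\tau_2H}]=\langle1\rangle$, where
\begin{equation}\label{BH}
\langle f\rangle=\oint\!\!\oint\frac{dy_1dy_2}{(2\pi i)^2}\,Yf,\qquad
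Y=-\prod_{\alpha=1}^4\Big[e^{y_\alpha^2/2v}P(y_\alpha)\Big]^{-\sigma_\alpha}
\prod_{\alpha<\alpha'}(y_\alpha-y_{\alpha'})^{\sigma_\alpha\sigma_{\alpha'}} .
\end{equation}
The $y_2$ contour is a large circle and the $y_1$ contour is a much larger one. With this choice the pole $y_1=y_4$ supplies the coincident-eigenvalue term $\E\Tr e^{(\tau_1+\tau_2)H}$.

Let $e_\alpha=1/(y_\alpha-\beta_m)$, $\chi_1^m=e_1-e_3$, $\chi_2^m=e_2-e_4$, and $\chi=\chi_1^m+\chi_2^m$. Then $\partial_mY=\chi Y$. Define also
\[
X=\sum_{\alpha<\alpha'}\sigma_\alpha\sigma_{\alpha'}e_\alpha e_{\alpha'},\qquad
R=\sum_\alpha\sigma_\alpha e_\alpha\frac{P'(y_\alpha)}{P(y_\alpha)} .
\]
We differentiate $Y$ with the four $y_\alpha$ treated as independent. Using $\sum\sigma_\alpha=0$ and $e_\alpha-e_{\alpha'}=-(y_\alpha-y_{\alpha'})e_\alpha e_{\alpha'}$, we find
\begin{align*}
\mathcal L_mY&=\big(\beta_m\chi+v\chi^2+vR\big)Y,\\
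v\sum_\alpha\partial_{y_\alpha}(e_\alpha Y)&=-\Big(\beta_m\chi+v\sum_\alpha e_\alpha^2+vX+vR\Big)Y .
\end{align*}
Since $\chi^2=\sum e_\alpha^2+2X$, the two lines add up to $vXY$. Moreover $vX=v\chi_1^m\chi_2^m-\chi_1^m/\tau_1-\chi_2^m/\tau_2$.

In the variables $(y_1,\tau_1)$, the terms $\alpha=1,3$ on the left of the second line equal $v\,d(e_1Y)/dy_1-\partial_{\tau_1}(\chi_1^mY)$. The terms $\alpha=2,4$ are analogous. Total derivatives integrate to zero, so
\begin{equation}\label{L1}
\mathcal L_m\langle1\rangle=v\langle\chi_1^m\chi_2^m\rangle+\sum_{i=1,2}\Big(\partial_{\tau_i}-\frac1{\tau_i}\Big)\langle\chi_i^m\rangle .
\end{equation}
Next we form the combination in \Eq{curl}. It turns $\langle\chi_1^m\rangle$ into $D=\langle\chi_1^m\chi_2^n-\chi_1^n\chi_2^m\rangle$, and $\langle\chi_2^m\rangle$ into $-D$. The form factor $S$ corresponds to $\tau_1=-\tau_2=-iz$, where $\partial_{\tau_1}-\partial_{\tau_2}=i\partial_z$. Hence
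\begin{equation}\label{Odot}
-2\dot\Omega=i\,\partial_z\frac{D}{z^2}+\frac{v}{z^2}D',\qquad
D'=\big\langle\chi_1^m\chi_2^m(\chi_1^n+\chi_2^n)\big\rangle-(m\leftrightarrow n).
\end{equation}

(d) {\it Evaluation.}
Set $\gamma=vz/2$, $y_{1,3}=p\pm i\gamma$ and $y_{2,4}=q\mp i\gamma$. Then
\begin{equation}\label{Ypq}
Y=e^{-iz(p-q)}\frac{r(p)}{r(q)}\left[\frac1{v^2z^2}+\frac1{(p-q)^2}\right],\qquad
\chi_1^m=-ivz\rho_m(p),\qquad\chi_2^m=ivz\rho_m(q).
\end{equation}
Let $h_1,h_2$ be real rational functions that vanish at infinity. By the convolution theorem for Laplace transforms, the factor $(p-q)^{-2}$ in the outer integral replaces $\hat h_1(z)$ by $-\int_0^z(z-x)e^{-iq(z-x)}\hat h_1(x)\,dx$. Since $1/r(q)=r(q^*)^*$, it follows that
\[
v^2z^2\langle h_1(p)h_2(q)\rangle=\Q_z[\hat h_1\hat h_2^*].
\]
This gives $D=2i\Q_z[\im(J_mJ_n^*)]$. For $D'$ we use the algebraic identity
\[
\rho_m(p)\rho_m(q)\big[\rho_n(p)-\rho_n(q)\big]-(m\leftrightarrow n)
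=2\omega(p-q)\,\rho_m(p)\rho_n(p)\rho_m(q)\rho_n(q),
\]
together with $\widehat{ph}=i\partial_x\hat h$. The result is $D'=2\omega vz\,\Q_z[\partial_x|G|^2]$.

At small $x$ we have $J_m=x+O(x^2)$ and $G=O(x^3)$. Thus $D/z^2$ vanishes at $z=0$, as does $\Omega$. Integrating \Eq{Odot} and inserting the result in \Eq{ward} proves \Eq{K}.

As a check, take $N=2$ and $\omega\to0$. Expanding \Eq{K} gives $dK_{12}/dz_c=2vz_c(1-\frac53vz_c^2+\frac76v^2z_c^4+\cdots)$. This agrees with the elementary result $K_{12}=\frac13[1-(1-2vz_c^2)e^{-vz_c^2}]$ for a $2\times2$ GUE matrix.

We also record the meaning of $J_m$. The one-trace formula of Ref.~\cite{BH96} is $\E\Tr U(z)=(vz)^{-1}\oint e^{-izp}r(p)\,dp/2\pi$. Applying $\partial_m$ gives
\begin{equation}\label{amp}
\E U_{mm}(z)=J_m(z)/z\qquad(\gamma=vz/2).
\end{equation}

{\it The wide-band limit.--}
From now on $\beta_j=j\Delta$, with the modes labeled so that $n_0=0$. In the estimates we set $\Delta=1$. We first show that
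\begin{equation}\label{tight}
K_{nm}\le C|\omega|^{-5/4}
\end{equation}
for all $N,n,m$, where $C$ depends only on $v$ and $z_c$. This bound ensures that no probability is lost in the limit.

The contour in \Eq{hat} can be opened to a line $\im p=\eta>\gamma$, on which $|r|\le1$. The choice $\eta=\gamma+1/x$ gives $|J_m(x)|\le Cx$. The choice $\eta=1+vz_c/2$ gives $|G|\le C\omega^{-2}$. With $\bar\beta=(\beta_m+\beta_n)/2$ we have $\rho_m-\rho_n=-2\omega(p-\bar\beta)\rho_m\rho_n$, and so
\begin{equation}\label{Gprime}
\partial_x\big(e^{i\bar\beta x}G\big)=\frac{i}{2\omega}e^{i\bar\beta x}(J_m-J_n),\qquad G(0)=0 .
\end{equation}
Hence $\big|\partial_x|G|^2\big|\le Cx|\omega|^{-3}$, and the second term of \Eq{K} is $O(|\omega|^{-3})$.

In the first term, $u^{-2}\Q_u[J_mJ_n^*]$ is bounded. Its integral up to $u_0=\min(z_c,|\omega|^{-1/4})$ is therefore $O(|\omega|^{-1/4})$. For $u>u_0$ we write
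\[
\Q_u[J_mJ_n^*]=\iint\frac{dp\,dq}{4\pi^2}\,e^{-iu(p-q)}\frac{r(p)}{r(q)}\rho_m(p)\rho_n(q)\left[1+\frac{v^2u^2}{(p-q)^2}\right],
\]
on the lines $\im p=-\im q=1+vz_c/2$. One integration by parts in $u$ gains a factor $1/|p-q|$. The only derivative that needs care is
\[
\left|\partial_u\ln\frac{r(p)}{r(q)}\right|\le\frac v2\sum_{j\in\mathbb Z}\sum_\pm\frac{|p-q|}{|p-j\pm i\gamma|\,|q-j\pm i\gamma|}\le C\ln(2+|p-q|).
\]
The range $u>u_0$ thus contributes at most $Cu_0^{-2}|\omega|^{-1}\ln(2|\omega|)=O(|\omega|^{-1/4})$. The remaining factor $1/\omega$ in \Eq{K} gives \Eq{tight}.

Now let both band edges recede, and put $\phi=vu\sum_{j\ne0}1/\beta_j$. The product formula for the sine gives
\[
e^{-i\phi}r(p)\ \longrightarrow\ \frac{\sin[\pi(p-i\gamma)/\Delta]}{\sin[\pi(p+i\gamma)/\Delta]}
=b-(1-b^2)\sum_{j\ge1}b^{j-1}e^{ijz_Tp},\qquad b=e^{-\Gamma u/2}.
\]
The phase $\phi$ cancels in \Eq{K}. By dominated convergence, $K_{nm}$ tends to a limit $K_\ell$ that depends only on $\ell=n-m$. By \Eq{tight}, each column of $K$ converges in $\ell^1$, including its diagonal entry. So \Eq{markov} converges for every $k$.

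In the limit, a Fourier term $e^{ijz_Tp}$ contributes $e^{-i\beta_mx}\sinh[\gamma(x-jz_T)]/\gamma$ to $J_m$ if $x>jz_T$, and zero otherwise. Summing the geometric series, we get $e^{-i\phi}J_m\to e^{-i\beta_mx}A_u(x)$, with
\begin{equation}\label{A}
A_u(x)=\frac{b^{2M+1}e^{vux/2}+\big[Mb^{-1}-(M+1)b\big]e^{-vux/2}}{vu},\qquad
M=\left\lfloor\frac{x}{z_T}\right\rfloor,\qquad a(u)\equiv\frac{A_u(u)}{u}.
\end{equation}
By \Eq{amp}, $a$ is the mean survival amplitude with the phase $\phi$ removed.

The two ingredients of \Eq{K} are now explicit. The first is $\im(J_mJ_n^*)=A_u(x)^2\sin\omega x$. For the second, \Eq{Gprime} gives
\[
\omega\,\partial_x|G|^2=\frac2\omega A_u(x)\sin\frac{\omega x}2\int_0^xA_u(y)\sin\frac{\omega y}2\,dy
=\int_0^xT_u(x,s)\sin\omega s\,ds,
\]
where
\begin{equation}
T_u(x,s)=A_u(x)\int_{|x-2s|}^{x}A_u(y)\,dy\quad(s\le x),\qquad T_u(x,s)=0\quad(s>x).
\end{equation}
The last step uses $2\sin\frac{\omega x}2\sin\frac{\omega y}2=\omega\int_{(x-y)/2}^{(x+y)/2}\sin\omega s\,ds$. Thus, for $\omega=\ell\Delta\neq0$, the whole kernel is the sine transform of one function:
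\begin{equation}\label{w}
\begin{split}
K_\ell&=\frac{2v}{\omega}\int_0^{z_c}w(s)\sin\omega s\,ds,\\
w(s)&=a(s)^2-v^2\int_s^{z_c}\left\{(u-s)A_u(s)^2+\frac{z_c-u}{u}\,\Q_u\big[T_u(\cdot,s)\big]\right\}du .
\end{split}
\end{equation}
The function $A_u(x)$ is continuous, piecewise smooth, and $O(x)$. Hence $w$ is Lipschitz on $[0,z_c]$, uniformly for bounded $z_c$. Its end values are
\begin{equation}\label{ends}
w(0)=1,\qquad w(z_c)=a(z_c)^2 .
\end{equation}
We set $w(s)=0$ for $s>z_c$.

To iterate the kernel we need $\Phi(\theta)=\sum_\ell K_\ell e^{i\ell\Delta\theta}$ for $0\le\theta\le z_T/2$. The series $\sum_{\ell\ne0}\omega^{-1}\sin\omega s\,(1-\cos\omega\theta)$ is a combination of sawtooth series, so its partial sums are bounded. Modulo $z_T$, it equals $\pi/\Delta$ for $s\in(0,\theta)$, equals $-\pi/\Delta$ for $s\in(-\theta,0)$, and vanishes at almost every other $s$. We arrive at the exact solution
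\begin{equation}\label{Phi}
\mathcal P(kz_c)=\frac\Delta\pi\int_0^{z_T/2}\Phi(\theta)^k\,d\theta,\qquad
\Phi(\theta)=1-\Gamma\int_0^\theta\Big[\sum_{j\ge0}w(jz_T+s)-\sum_{j\ge1}w(jz_T-s)\Big]ds .
\end{equation}

{\it Short correlation length.--}
Segments too short to resolve the bandwidth are described by the finite-$N$ formula. At fixed $N$, \Eq{K} gives $K_{nm}=vz_c^2[1+O(z_c)]$. As $z_c\to0$ with $z_cz$ fixed, \Eq{markov} becomes $\mathcal P=1/N+(1-1/N)e^{-Nvz_cz}$. This recovers the short-correlation law of Ref.~\cite{LCK19}, together with its ergodic floor.

{\it Intermediate correlation length, the crossover.--}
We now prove \Eq{cross}. Set $\Delta=1$ and suppose $z_c\le\pi$. In this section all constants $C$ are absolute. Only $M=0$ occurs in \Eq{A}, and only the term $w(s)$ survives in \Eq{Phi}.

For $s\le x\le u\le z_c$ we have $vux\le\Gamma u/2$. Using $1\le\sinh y/y\le e^y$ and $(\sinh y/y)^2-1\le y^2e^{2y}$, we obtain
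\[
0\le A_u(x)\le xe^{-\Gamma u/4},\qquad
0\le T_u(x,s)\le2su^2e^{-\Gamma u/2},\qquad
0\le a(s)^2-e^{-\Gamma s}\le v^2s^4e^{-\Gamma s/2}.
\]
Also $|\Q_u[f]|\le(1+\Gamma^2u^2)\sup|f|$. Inserting these bounds in \Eq{w},
\[
|w(s)-e^{-\Gamma s}|\le v^2s^4e^{-\Gamma s/2}
+v^2\int_s^\infty\Big[(u-s)s^2+2z_csu(1+\Gamma^2u^2)\Big]e^{-\Gamma u/2}du
\le Cz_c\,s\,e^{-\Gamma s/4},
\]
where we used $v=\Gamma/2\pi$ and $s\le z_c$.

Put $\Phi_0(\theta)=e^{-\Gamma\min(\theta,z_c)}$ and $\lambda=\min(1,\Gamma\theta,\Gamma z_c)$. Integrating the last bound gives
\[
|\Phi-\Phi_0|\le Cz_c\lambda^2/\Gamma\le Cz_c^2\lambda .
\]
We have $\Phi_0\le1-(1-e^{-1})\lambda$. So if $z_c$ is below an absolute constant, both $|\Phi|$ and $\Phi_0$ are at most $e^{-\lambda/2}$. It follows that
\[
|\Phi^k-\Phi_0^k|\le k\,|\Phi-\Phi_0|\,e^{-(k-1)\lambda/2}\le Cz_c^2\min\Big(1,\frac1{\Gamma z}\Big).
\]
The integral of $\Phi_0^k$ in \Eq{Phi} is the explicit part of \Eq{cross}, which completes the proof.

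That explicit part is at least $\Delta z_c(1-e^{-\Gamma z})/\pi\Gamma z$. The relative error is therefore $O(\Delta z_c)$ at every distance and every coupling. One formula thus covers both $\Gamma z_c<1$ and $\Gamma z_c>1$. It also locates the crossover. The two terms balance at $\Gamma z\simeq\Lambda+\ln\Lambda$, where $\Lambda=\ln(\pi/\Delta z_c)$. For small $\Delta z_c$ this lies well beyond the golden-rule length $1/\Gamma$.

{\it Large correlation length, self-imaging resonances.--}
We turn to \Eq{res}, for which $z_c$ and $\Gamma$ are unrestricted.

We first check that $|a(z_c)|<1$. The phase $\phi$ is linear in $u$. By \Eq{amp}, $a$ is then a continuous limit of characteristic functions of probability distributions, and is itself one. If $|a(z_c)|=1$, then $|a(jz_c)|=1$ for every integer $j$. This is impossible, since \Eq{A} gives $|a(u)|\le(2M+2)/vu^2\to0$ as $u\to\infty$.

Next we integrate \Eq{w} by parts, using \Eq{ends} and the Riemann--Lebesgue lemma. As $|\ell|\to\infty$,
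\begin{equation}\label{tail}
K_\ell=\frac{2v}{\omega^2}\Big[1-a(z_c)^2\cos\omega z_c+o(1)\Big].
\end{equation}
In particular $K_\ell>0$ for all large $|\ell|$. Hence $|\Phi(\theta)|<1$ for $0<\theta\le z_T/2$. By continuity this holds uniformly when $\theta$ stays away from zero and $z_c$ stays in a compact set. Up to exponentially small terms, only small $\theta$ matters in \Eq{Phi}.

Let $Mz_T$ now denote the multiple of $z_T$ nearest to $z_c$, so that $\delta=|z_c-Mz_T|$. Consider the bracket in \Eq{Phi} for $M\ge1$. The term $j=0$ is $1+O(s)$. For $j\ge1$, the difference $w(jz_T+s)-w(jz_T-s)$ is $O(s)$ unless its two arguments lie on opposite sides of $z_c$. That happens only for $j=M$ and $s>\delta$, and the difference is then $-a^2+O(s)$. So the bracket is $1+O(s)$ for $s<\delta$, and $1-a^2+O(s)$ for $s>\delta$. The same holds for $M=0$, where $\delta=z_c$ and $1-a^2=O(\delta)$. Therefore
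\begin{equation}
1-\Phi(\theta)=\psi(\theta)+O(\theta^2),\qquad
\psi(\theta)=\Gamma\big[\theta-a^2\max(\theta-\delta,0)\big]\ge\Gamma(1-a^2)\theta .
\end{equation}
Near $\theta=0$ this implies $|\Phi^k-e^{-k\psi}|\le Ck\theta^2e^{-ck\theta}$ with some $c>0$, and the integral of this bound is $O(k^{-2})$. Finally,
\[
\int_0^\infty e^{-k\psi}d\theta=\frac1{k\Gamma}\left[1-e^{-k\Gamma\delta}+\frac{e^{-k\Gamma\delta}}{1-a^2}\right],
\]
which proves \Eq{res}.

Off resonance, the amplitude predicted in Ref.~\cite{LCK19} is thus asymptotically exact. This is so even for $\Gamma\ll\Delta$, where the level spacing exceeds the width of the Lorentzian. On resonance that amplitude is too small. With $\mu=\Gamma z_T$ and $z_c=Mz_T$, Eqs.~(\ref{res}) and (\ref{A}) give
\begin{equation}\label{peak}
\mathcal P(z)\sim\frac{1}{1-a_M^2}\,\frac{\Delta z_c}{\pi\Gamma z},\qquad
a_M=e^{-M^2\mu/2}\,\frac{\sinh(M\mu/2)}{M\mu/2}.
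\end{equation}
At weak coupling the enhancement is approximately $1/(M^2\mu)$, so it can be arbitrarily large. For $\varepsilon=0.05\Delta$, one of the couplings used in Ref.~\cite{LCK19}, it is about $5.7$ at $M=1$. As a function of $z_c$, each peak is a two-sided exponential of width $1/k\Gamma$, which narrows with distance.

Equation~(\ref{tail}) suggests a simple picture. The entrance and the exit of a segment each scatter a probability $v/\omega^2$ into a distant mode. The two amplitudes interfere with phase $\omega z_c$ and visibility $a^2$. For generic $z_c$ the interference averages out over the modes. At a self-imaging length it is destructive for all of them at once, and the spreading slows down.

{\it Summary.--}
We have obtained the exact mean power transfer in a chain of independent GUE segments, for any finite spectrum. For a wide band of equally spaced modes the solution gives a single crossover formula with a uniform error bound. It also establishes the $1/z$ law at all couplings and correlation lengths, and shows that its amplitude has resonances at the self-imaging lengths. In Eqs.~(\ref{cross}) and (\ref{res}) the wide-band limit is taken first. The final saturation at $1/N$ is contained in Eqs.~(\ref{markov}) and (\ref{K}), but we have not analyzed its large-$N$ form. The derivation relies on the unitary invariance of $V$, so it does not cover real couplings or the band profiles of Ref.~\cite{LCK21}.

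\end{document}
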